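\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}[1][Proof]
  {\par\medskip\noindent{\bf #1} --- }{\hfill$\Box$\par\medskip}

\title{Autonomous Variational Problems with Borel Lagrangians:\\
A Short Proof of the Lipschitz Regularity of Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Maso and Frankowska proved that the minimizers of an autonomous
one-dimensional integral functional are Lipschitz continuous whenever
the Lagrangian is a finite Borel function, superlinear in the velocity
and locally bounded near zero velocity. We give a short, self-contained
proof of this theorem and of the accompanying uniform estimate. The
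minimizer is compared with one reparametrization of itself, which
divides the speed by a constant on one set and doubles it on another.
No convex analysis, selection theorem, or multiplier rule is needed.
\end{abstract}

\section{Introduction}

We consider the problem
\begin{equation}\label{P}
\min\left\{\int_a^b L(y(t),y'(t))\,dt \;\Big|\;
y\in W^{1,1}(a,b;\R^n),\ y(a)=x_a,\ y(b)=x_b\right\}
\end{equation}
for a Borel function $L\colon\R^n\times\R^n\to\R_+:=[0,+\infty)$. The
growth of $L$ is described by a function $\Theta\colon\R^n\to\R_+$ such
that
\begin{gather}
\lim_{|u|\to\infty}\Theta(u)/|u|=+\infty,\label{super}\\
L(x,u)\ge\Theta(u)\quad\text{for all }x,u\in\R^n.\label{lower}
\end{gather}
The only bound from above concerns small velocities:
\begin{equation}\label{bounded}
\text{every point }(x_0,0)\text{ has a neighborhood on which }L
\text{ is bounded.}
\end{equation}

The Lipschitz continuity of the solutions of (\ref{P}) was established
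by Clarke and Vinter \cite{CV} for locally Lipschitz Lagrangians that
are convex in $u$; a short proof, in the setting of the classical
Euler--Lagrange equation, is due to Ekeland \cite{Eke}. Ambrosio,
Ascenzi, and Buttazzo \cite{AAB} allowed discontinuous Lagrangians,
still convex in $u$. Finally, Dal Maso and Frankowska \cite{DMF} showed
that (\ref{super})--(\ref{bounded}) are enough, and that the Lipschitz
constant can be estimated from the data when $L$ is locally bounded.

The proof in \cite{DMF} rests on a necessary condition of
DuBois-Reymond type: if $y$ is a minimizer, there is $c\in\R$ such that,
for a.e.\ $t$,
\begin{equation}\label{DBR}
vL(y(t),y'(t)/v)-L(y(t),y'(t))\ge c\,(v-1)\quad\text{for all }v>1/2
\end{equation}
(see \cite[Lemmas 2.4 and 2.6]{DMF}). It is obtained by convexifying
with respect to $v$, and requires the projection theorem, the
Aumann--von Neumann selection theorem, and Lyapunov's convexity theorem.
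Bettiol and Mariconda \cite{BM} derived an inequality of the same kind,
valid also for nonautonomous problems, from a nonsmooth maximum
principle. Growth conditions weaker than (\ref{super}) were treated by
Cellina \cite{Cel} for continuous Lagrangians, and by Mariconda and Treu
\cite{MT04,MT07} for Borel ones. The proofs known to us that cover
general Borel Lagrangians all pass through convex envelopes or through a
condition like (\ref{DBR}). The direct method of Mariconda \cite{Mar}
avoids the maximum principle, but asks $L(x,\cdot)$ to be convex or
differentiable along rays.

In Section~\ref{main} we prove both regularity theorems of \cite{DMF},
under their original hypotheses, without these tools. The point is that
regularity needs much less than (\ref{DBR}). It suffices to have a
constant $N$ such that, for each integer $k\ge1$,
\begin{equation}\label{weak}
L(y(t),y'(t))\le k\,\big[L(y(t),y'(t)/k)+N\big]\quad\text{for a.e.\ }t.
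\end{equation}
Taking $k$ comparable with $|y'(t)|$, one sees that $L$ grows at most
linearly along $y$, and superlinearity then bounds $y'$. Inequality
(\ref{weak}) has a direct proof (Lemma~\ref{key}). Since $L$ is finite,
$L(y,2y')$ is bounded by some $N$ on a set of positive measure. By
doubling the speed on part of this set we can save time at a cost of at
most $N$ per unit saved. If (\ref{weak}) failed, we could lower the
integral by spending this time to move $k$ times more slowly where it
fails. The factor $k$ is constant and only countably many values of $k$
are used, so nothing has to be selected as a function of $t$.

The idea of slowing down on one set and recovering the delay on another
is taken from earlier work, in particular from Cellina and Ferriero
\cite{CF} and Cellina, Ferriero, and Marchini \cite{CFM}. The
construction closest to ours is that of Cerf and Mariconda \cite{CM},
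who also recover the delay by doubling the speed; their purpose is to
exclude the Lavrentiev phenomenon for $C^1$ Lagrangians convex in $u$.
The final comparison with a small velocity, and the a priori bounds
behind the uniform estimate, follow \cite{DMF}. Our contribution is the
observation that the weak inequality (\ref{weak}) is sufficient, and
that it follows from one such change of time for an arbitrary finite
Borel Lagrangian.

Section~\ref{hyp} contains two remarks on the role of the hypotheses.
They are not used in the proofs.

\section{Lipschitz Estimates for Minimizers}\label{main}

Throughout this section $a<b$, the function
$L\colon\R^n\times\R^n\to\R_+$ is Borel, and $y\in W^{1,1}(a,b;\R^n)$ is
a {\em minimizer}. By this we mean that $\int_a^bL(y,y')\,dt<+\infty$
and
\begin{equation}\label{min}
\int_a^bL(y,y')\,dt\le\int_a^bL(z,z')\,dt
\end{equation}
for all $z\in W^{1,1}(a,b;\R^n)$ with the same end points as $y$.

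The two statements below are Theorems 2.1 and 2.2 of \cite{DMF}.

\begin{Theorem}\label{T1}
Under assumptions {\rm(\ref{super})}, {\rm(\ref{lower})}, and
{\rm(\ref{bounded})}, every minimizer is Lipschitz continuous.
\end{Theorem}

\begin{Theorem}\label{T2}
Given $\Theta\colon\R^n\to\R_+$ with property {\rm(\ref{super})}, a
nondecreasing function $\Psi\colon\R_+\to\R_+$, and positive numbers
$A$, $B$, $\alpha$, $\beta$, one can find a constant $K$, depending on
these data alone, for which the following holds. If $L$ satisfies
{\rm(\ref{lower})} and
\begin{equation}\label{Psi}
L(x,u)\le\Psi(R)\quad\text{whenever }R>0,\ |x|\le R,\ |u|\le R,
\end{equation}
then every minimizer $y$ such that
\begin{equation}\label{data}
\inf_{a\le t\le b}|y(t)|\le A,\qquad
\int_a^bL(y,y')\,dt\le B,\qquad
\alpha\le b-a\le\beta
\end{equation}
is $K$-Lipschitz.
\end{Theorem}

Both theorems will follow from two lemmas, in which no growth or
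boundedness condition is imposed on $L$. We fix a Borel representative
$y'\colon[a,b]\to\R^n$ of the derivative and write $|S|$ for the
Lebesgue measure of a set $S$. A Borel set $S\subset[a,b]$ has Borel
subsets of every measure between $0$ and $|S|$, because
$t\mapsto|S\cap[a,t]|$ is continuous.

The first lemma is the classical change of time (compare
\cite[Lemma 2.3]{DMF}). We include its proof.

\begin{Lemma}\label{time}
If $v\colon[a,b]\to(0,+\infty)$ is a Borel function and
$\int_a^bv\,dt=b-a$, then
\[
\int_a^bL(y,y')\,dt\le\int_a^bvL(y,y'/v)\,dt.
\]
\end{Lemma}

\begin{Proof}
The map $\psi(t):=a+\int_a^tv\,d\tau$ is an increasing homeomorphism of
$[a,b]$ onto itself. The Borel measures $S\mapsto|\psi(S)|$ and
$S\mapsto\int_Sv\,d\tau$ agree on intervals, so they are equal. Hence
\begin{equation}\label{subst}
\int_a^{\psi(t)}g\circ\psi^{-1}\,ds=\int_a^tgv\,d\tau
\qquad(a\le t\le b)
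\end{equation}
for every Borel function $g$ such that $g\ge0$ or $gv$ is integrable.
Let $z:=y\circ\psi^{-1}$, which has the same end points as $y$. For
$g=y'/v$ the right side of (\ref{subst}) is $z(\psi(t))-z(a)$, so
$z\in W^{1,1}(a,b;\R^n)$ and $z'=(y'/v)\circ\psi^{-1}$ a.e. For
$g=L(y,y'/v)$ and $t=b$, formula (\ref{subst}) now reads
$\int_a^bL(z,z')\,ds=\int_a^bvL(y,y'/v)\,dt$, and (\ref{min}) applies.
\end{Proof}

\begin{Lemma}\label{key}
Let $N\ge0$ be such that the set
\[
G:=\{t\in[a,b]\;|\;L(y(t),2y'(t))\le N\}
\]
has positive measure. Then, for each integer $k\ge1$,
\begin{equation}\label{ineq}
L(y,y')\le k\,\big[L(y,y'/k)+N\big]\quad\text{a.e.\ in }[a,b].
\end{equation}
\end{Lemma}

\begin{Proof}
Otherwise the inequality fails at every point of a Borel set $E$ with
$0<|E|\le|G|/(2k)$. As $|G\setminus E|\ge(2k-1)|E|$, there is a Borel
set $F\subset G\setminus E$ with $|F|=2(k-1)|E|$. Put
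\[
v:=k\ \text{ on }E,\qquad v:=\tfrac12\ \text{ on }F,\qquad
v:=1\ \text{ elsewhere}.
\]
Then $\int_a^b(v-1)\,dt=(k-1)|E|-\frac12|F|=0$, so Lemma~\ref{time}
applies. Cancelling the finite integral over the complement of
$E\cup F$, and using $L\ge0$ and $\frac12|F|\le k|E|$, we get
\begin{align*}
\int_EL(y,y')\,dt
&\le\int_EkL(y,y'/k)\,dt+\frac12\int_FL(y,2y')\,dt\\
&\le\int_Ek\,\big[L(y,y'/k)+N\big]\,dt.
\end{align*}
The first integral is finite and $|E|>0$, so this contradicts the choice
of $E$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{T1}]
Since $L$ is finite, the sets $\{t\;|\;L(y(t),2y'(t))\le N\}$, for
$N=1,2,\dots$, cover $[a,b]$. We fix $N$ for which this set has positive
measure. By (\ref{bounded}) and the compactness of $y([a,b])$ there are
$M\ge0$ and $r>0$ such that
\begin{equation}\label{Mr}
L(y(t),u)\le M\quad\text{for }t\in[a,b],\ |u|\le r.
\end{equation}
For $t$ outside one null set, (\ref{ineq}) holds for all integers
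$k\ge1$ simultaneously. At such a point take the integer $k$ with
$|y'(t)|/r<k\le1+|y'(t)|/r$. Then $|y'(t)/k|\le r$, and (\ref{lower}),
(\ref{ineq}), and (\ref{Mr}) give
\begin{equation}\label{linear}
\Theta(y'(t))\le L(y(t),y'(t))\le(M+N)\Big(1+\frac{|y'(t)|}{r}\Big).
\end{equation}
By (\ref{super}) there is $K$, depending only on $\Theta$, $M$, $N$, and
$r$, such that $\Theta(u)>(M+N)(1+|u|/r)$ for $|u|>K$. Therefore
$|y'|\le K$ a.e.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{T2}]
We only have to choose $M$, $N$, and $r$ in the preceding proof in terms
of the data. Let $\rho>0$ be such that $\Theta(u)\ge|u|$ for
$|u|\ge\rho$. Then $|y'|\le\rho+L(y,y')$, whence
$\int_a^b|y'|\,dt\le\rho(b-a)+B$. By (\ref{data}) it follows that
$|y|\le A+B+\rho\beta$ on $[a,b]$, and that $|y'|\le\rho+B/\alpha$ on a
set of positive measure. Let
\[
R:=\max\{A+B+\rho\beta,\ 2\rho+2B/\alpha\}.
\]
By (\ref{Psi}) we may take $M=N=\Psi(R)$ and $r=R$. Thus the theorem
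holds for any $K$ such that $\Theta(u)>2\Psi(R)(1+|u|/R)$ whenever
$|u|>K$.
\end{Proof}

\section{Slow Growth and Infinite Values}\label{hyp}

\begin{Remark}{\rm
Conditions (\ref{super})--(\ref{bounded}) enter only after
Lemma~\ref{key}, so the lemma also applies to integrands of slow growth.
With $k=2$ it gives $L(y,y')-2L(y,y'/2)\le2N$ a.e. Consequently all
minimizers are Lipschitz if $L(x,u)-2L(x,u/2)\to+\infty$ as
$|u|\to\infty$, uniformly for $x$ in bounded sets. An example is
$L(x,u)=1+|u|-\sqrt{|u|}$, for which this difference equals
$(\sqrt2-1)\sqrt{|u|}-1$. More refined conditions of this type can be
found in \cite{BM,Cel,MT07}.
}\end{Remark}

\begin{Remark}{\rm
The finiteness of $L$ was needed only to find $N$. If $L$ is allowed to
take the value $+\infty$, the proof of Theorem~\ref{T1} still applies to
every minimizer for which $L(y,2y')<+\infty$ on a set of positive
measure. This proviso cannot be omitted. Let $n=1$, and set
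$L(x,u):=|u|^{3/2}$ if $2|xu|\le1$ and $L(x,u):=+\infty$ otherwise, so
that (\ref{super})--(\ref{bounded}) hold. If $z(0)=0$, $z(1)=1$, and
$\int_0^1L(z,z')\,dt<+\infty$, then $(z^2)'\le1$ a.e., which forces
$z(t)=\sqrt t$. This function does have finite integral. It is therefore
a minimizer, and it is not Lipschitz.
}\end{Remark}

\end{document}
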